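\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\p}{\partial}
\newcommand{\Cb}{C^{\bullet}}
\newcommand{\Ub}{U^{\bullet}}

\begin{document}
\title[A short proof of the uniform large genus asymptotics]
{A short proof of the uniform large genus asymptotics of Witten's intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Yang and Zagier proved that suitably normalized psi-class intersection
numbers with positive exponents equal $1/\pi+O(1/g)$, uniformly in the
exponents and in the number $n$ of marked points. We derive this from the
Virasoro constraints and the one-point formula by one short induction.
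Disconnected intersection numbers serve as the upper bound, so the quadratic
terms of the recursion never have to be estimated. The induction gives more:
a primitive number differs from the one-point number of the same genus by
$O(n/g^2)$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of the results}

Denote by $\psi_1,\dots,\psi_n$ the cotangent line classes on the moduli space
$\overline{\mathcal M}_{g,n}$ of stable curves. For a vector
$\dd=(d_1,\dots,d_n)\in(\ZZ_{\ge0})^n$ of length $n\ge1$, put
\begin{equation}\label{gX}
g(\dd):=1+\frac13\sum_{j=1}^n(d_j-1),\qquad
X(\dd):=\frac13\sum_{j=1}^n(2d_j+1)=2g(\dd)-2+n,
\end{equation}
and let $p_i(\dd)$ be the number of entries equal to $i$. We say that $\dd$
\emph{has genus $g$} if $g(\dd)=g$ is a non-negative integer. In that case set
\[
U(\dd):=\prod_{j=1}^n(2d_j+1)!!\int_{\overline{\mathcal M}_{g,n}}
\psi_1^{d_1}\cdots\psi_n^{d_n},
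\]
and otherwise set $U(\dd):=0$. The integrals are \emph{Witten's intersection
numbers}; they are symmetric in the $d_j$. A vector is \emph{primitive} if all
its entries are at least $2$. By \eqref{gX}, there are finitely many primitive
vectors of genus $g$, and their lengths are at most $3g-3$.

The free energy and the partition function are the formal power series
\[
F:=\sum_{n\ge1}\frac1{n!}\sum_{\dd\in(\ZZ_{\ge0})^n}U(\dd)\,s_{d_1}\cdots s_{d_n},
\qquad Z:=e^F .
\]
(The usual KdV times are $t_k=(2k+1)!!\,s_k$.) Write $\p_k=\p/\p s_k$ and
$\p_{-1}=0$. The Witten--Kontsevich theorem \cite{Witten,Kontsevich}, in the
form of the Virasoro constraints \cite{DVV}, states that for every $d\ge0$
\begin{equation}\label{virZ}
\p_dZ=\sum_{k\ge0}(2k+1)\,s_k\,\p_{k+d-1}Z
+\frac12\sum_{\substack{a,b\ge0\\a+b=d-2}}\p_a\p_bZ+\varepsilon_d\,Z,
\end{equation}
where $\varepsilon_0=s_0^2/2$, $\varepsilon_1=1/8$, and $\varepsilon_d=0$ for
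$d\ge2$. We also need the one-point formula \cite{Witten}
\begin{equation}\label{onepoint}
\int_{\overline{\mathcal M}_{g,1}}\psi_1^{3g-2}=\frac1{24^g\,g!},\qquad g\ge1 .
\end{equation}
Apart from Stirling's formula, \eqref{virZ} and \eqref{onepoint} are the only
results that our proofs quote.

The behavior of these numbers as $g\to\infty$ was determined by Liu and Xu
\cite{LX} when $n$ and all exponents but one are fixed. Delecroix, Goujard,
Zograf and Zorich conjectured an asymptotic formula, uniform in the exponents,
for $n=O(\log g)$, and proved a lower bound in its direction \cite{DGZZ}.
Aggarwal \cite{Agg} established the formula for $n=o(\sqrt g)$, and Guo and
Yang \cite{GY} gave another proof of the conjecture. Building on their work
with Norbury on the Br\'ezin--Gross--Witten numbers \cite{GNYZ}, Guo, Yang and
Zagier \cite{GYZ} found that no restriction on $n$ is needed if the exponents
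are positive and one uses the normalization
\begin{equation}\label{defC}
C(\dd):=N(\dd)\,U(\dd),\qquad
N(\dd):=\frac{4^{g(\dd)}}{3^{X(\dd)}\,(X(\dd)-1)!}\,.
\end{equation}
Our purpose is to give a short proof of their main result.

\begin{thm}[{\cite[Theorem 1]{GYZ}}]\label{thm1}
There is an absolute constant $K_1$ such that
\[
\Bigl|C(\dd)-\frac1\pi\Bigr|\le\frac{K_1}{g}
\]
for all $g,n\ge1$ and all $\dd\in(\ZZ_{\ge1})^n$ of genus $g$.
\end{thm}

We obtain it from the following estimate, which is sharper when $n=o(g)$ and is
better suited to induction.

\begin{thm}\label{thm2}
There is an absolute constant $K$ such that every primitive vector $\dd$ of
genus $g$ and length $n$ satisfies
\[
\bigl|C(\dd)-C(3g-2)\bigr|\le\frac{K}{g^2}\Bigl(n-\frac1n\Bigr).
\]
\end{thm}

The proof of Theorem~\ref{thm1} in \cite{GYZ}, the only earlier one known to
us, works with the quadratic recursion for the coefficients of $F$. It uses an
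estimate for the sum of the quadratic terms \cite[Lemma~3]{GYZ}, previously
known upper and lower bounds for two-point numbers, and the asymptotics of a
two-variable majorant taken from \cite{GNYZ}. These settle the range
$n\le X(\dd)/5$. Larger $n$ need a further argument, based on two identities
for KdV tau-functions \cite[Lemma~7]{GYZ}. The coarse bounds $1/6\le C\le1$
were later reproved in \cite[Appendix~C]{Wang}, again with the estimate for
the quadratic terms.

None of these ingredients is needed below, for two reasons. First, the
coefficients of $Z$ dominate those of $F$, agree with them for $n=1$, and obey
a \emph{linear} recursion. After normalization, this recursion at an entry
$d_1\ge2$ is exactly an average. Second, we compare $C(\dd)$ with $C(3g-2)$
instead of $1/\pi$. One step of the recursion then costs $O(1/g^2)$, while it
lowers $n-1/n$ by at least $1/6$ on average. This holds for every $n\ge2$, so
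neither $n=2$ nor large $n$ is a special case.

Several ideas are taken from earlier work. Applying the recursion at a smallest
entry, so that the length behaves like a random walk drifting downwards, is due
to Aggarwal \cite{Agg}; it is also used in \cite{GNYZ,GYZ}. Discarding the
quadratic terms to get a lower bound, and treating small entries with the
string and dilaton equations, are as in \cite{DGZZ,Agg,GYZ}. The linearity of
\eqref{virZ} is of course well known and underlies Alexandrov's cut-and-join
description of $Z$ \cite{Alexandrov}. What we add is the use of $Z$ as a
majorant and the induction hypothesis expressed by Theorem~\ref{thm2}.

For completeness we also deduce the extension to vectors containing zeros. This
deduction is a condensed form of the one in \cite{GYZ}, and it plays no part in
the proofs of the two theorems.

\begin{cor}[{\cite[Theorem 2]{GYZ}}]\label{cor1}
As $g\to\infty$, uniformly in $n\ge1$ and in $\dd\in(\ZZ_{\ge0})^n$ of genus $g$,
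\[
C(\dd)=\frac1\pi\prod_{j=1}^{p_0(\dd)}
\Bigl(1+\frac{2+j-p_0(\dd)}{3\,(X(\dd)-p_1(\dd)-j)}\Bigr)
+O\Bigl(\frac1{\sqrt g}\Bigr).
\]
\end{cor}

\smallskip
\noindent{\bf Organization of the paper.}
Section~\ref{seclinear} sets up the linear recursion. Theorems~\ref{thm1}
and~\ref{thm2} are proved in Section~\ref{secproof}, and Corollary~\ref{cor1}
in Section~\ref{seczeros}.

\section{A linear recursion for disconnected intersection numbers}\label{seclinear}

For a vector $\dd$ of genus $g\ge0$, define the \emph{disconnected} numbers
\[
\Ub(\dd):=\p_{d_1}\cdots\p_{d_n}Z\big|_{s=0},\qquad \Cb(\dd):=N(\dd)\,\Ub(\dd).
\]

\begin{lemma}\label{lemcompare}
We have $0\le C(\dd)\le\Cb(\dd)$, and $C(\dd)=\Cb(\dd)$ if $n=1$.
\end{lemma}

\begin{proof}
Dividing \eqref{virZ} by $Z$ gives
\begin{equation}\label{virF}
\p_dF=\sum_{k\ge0}(2k+1)\,s_k\,\p_{k+d-1}F
+\frac12\sum_{\substack{a,b\ge0\\a+b=d-2}}
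\bigl(\p_a\p_bF+\p_aF\,\p_bF\bigr)+\varepsilon_d .
\end{equation}
Hence $U(\dd)\ge0$, by induction on $\sum_j(2d_j+1)$. It follows that the series
$Z-1-F=\sum_{m\ge2}F^m/m!$ has non-negative coefficients. It has no linear
terms, because $F$ has no constant term.
\end{proof}

Let $\dd$ have genus $g\ge1$ and length $n\ge2$, and write $X=X(\dd)\ge2$. For a
function $f$ on vectors, put
\begin{align}
(Pf)(\dd):={}&\sum_{j=2}^n\frac{2d_j+1}{3(X-1)}\,
f(d_2,\dots,d_j+d_1-1,\dots,d_n)\notag\\
&+\frac{2}{3(X-1)}\sum_{\substack{a,b\ge0\\a+b=d_1-2}}f(a,b,d_2,\dots,d_n),
\label{defP}
\end{align}
omitting terms with a negative entry. We call the vectors in the first sum
\emph{joins} and those in the second sum \emph{cuts}. A join has genus $g$ and
length $n-1$, and a cut has genus $g-1$ and length $n+1$. Both have $X$-value
$X-1$.

The numerators of the weights in \eqref{defP} add up to
$(3X-2d_1-1)+2(d_1-1)=3X-3$ if $d_1\ge1$, and to $3X-p_0(\dd)$ if $d_1=0$. So
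the total weight is
\begin{equation}\label{mass}
(P1)(\dd)=1\quad\text{if }d_1\ge1,\qquad\quad
(P1)(\dd)=1+\frac{3-p_0(\dd)}{3(X-1)}\quad\text{if }d_1=0 .
\end{equation}

\begin{lemma}\label{lemrec}
Let $\dd$ have genus $g\ge1$ and length $n\ge2$.
\begin{enumerate}
\item[(a)] If $d_1\ge2$, then $C(\dd)\ge(PC)(\dd)$ and $\Cb(\dd)=(P\Cb)(\dd)$.
\item[(b)] If $d_1=1$, then $C(\dd)=C(d_2,\dots,d_n)$ and
$\Cb(\dd)=\bigl(1+\frac1{24(X-1)}\bigr)\Cb(d_2,\dots,d_n)$.
\item[(c)] If $d_1=0$, then $C(\dd)=(PC)(\dd)$. If moreover $p_0(\dd)\le2$,
then $\Cb(\dd)=(P\Cb)(\dd)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $d=d_1$ in \eqref{virZ} and \eqref{virF}, apply $\p_{d_2}\cdots\p_{d_n}$
at $s=0$, and multiply by $N(\dd)$. This factor is $\frac1{3(X-1)}$ times the
value of $N$ at a join, and $\frac4{3(X-1)}$ times its value at a cut. The two
sums in \eqref{virZ} therefore give $(P\Cb)(\dd)$, and the terms linear in $F$
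on the right of \eqref{virF} give $(PC)(\dd)$. If $d_1=1$, then
$(Pf)(\dd)=f(d_2,\dots,d_n)$ by \eqref{mass}.

Consider the remaining terms. In \eqref{virF}, the products $\p_aF\,\p_bF$
occur only for $d_1\ge2$, and their contribution is non-negative. The term
$\varepsilon_d$ contributes only for $\dd=(0,0,0)$ and $\dd=(1)$, both of which
are excluded. In \eqref{virZ}, the term $\varepsilon_dZ$ contributes
$\frac1{24(X-1)}\Cb(d_2,\dots,d_n)$ if $d_1=1$. If $d_1=0$, it contributes
nothing unless at least two of $d_2,\dots,d_n$ vanish.
\end{proof}

\section{Uniform large genus asymptotics}\label{secproof}

\subsection{Two preliminary estimates}

Write $\gamma_g:=C(3g-2)$ for the one-point numbers.

\begin{lemma}\label{lemgamma}
The sequence $\gamma_g$ increases to $1/\pi$, and
$\gamma_g-\gamma_{g-1}\le1/g^2$ for $g\ge3$.
\end{lemma}

\begin{proof}
By \eqref{onepoint} and \eqref{defC},
\[
\gamma_g=\frac{3\,(6g-3)!!}{54^g\,g!\,(2g-2)!}
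=\frac{6g(2g-1)}{6g-1}\cdot\frac{(6g)!}{432^g\,g!\,(2g)!\,(3g)!}\,.
\]
By Stirling's formula the last fraction is asymptotic to $1/(2\pi g)$, so
$\gamma_g\to1/\pi$. For $g\ge2$ we have
\begin{equation}\label{ratio}
\frac{\gamma_g}{\gamma_{g-1}}-1=\frac{34g-35}{36\,g\,(g-1)(2g-3)}\,.
\end{equation}
This is positive, so $\gamma_{g-1}<\gamma_g<1/\pi$. It is less than
$1/(g(2g-3))$, which is at most $1/g^2$ for $g\ge3$.
\end{proof}

A cut of a primitive vector may have one or two entries smaller than $2$. The
next lemma removes them.

\begin{lemma}\label{lemclean}
Let $\dd$ have genus $g\ge2$ and at most two entries smaller than $2$. Then
there are primitive vectors $\dd'$, $\dd''$ of genus $g$, no longer than $\dd$,
such that
\[
C(\dd)\ge C(\dd'),\qquad \Cb(\dd)\le\Bigl(1+\frac3g\Bigr)\Cb(\dd'').
\]
\end{lemma}

\begin{proof}
Call $2p_0+p_1$ the \emph{defect} of a vector. The primitive vectors are those
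of defect $0$, and $\dd$ has defect at most $4$.

Consider any vector of genus $g$ with defect between $1$ and $4$. It has at most
two zeros. Since $g\ge2$, it also has an entry $\ge2$, so its length is at
least $2$ and $X-1\ge2g-1$. After reordering the entries, apply
Lemma~\ref{lemrec}(b) if it contains a $1$, and Lemma~\ref{lemrec}(c) otherwise.
This expresses its $C$-value, and likewise its $\Cb$-value, as a non-negative
combination of values at shorter vectors of genus $g$ and of smaller defect. By
Lemma~\ref{lemrec}(b) and \eqref{mass}, the sum of the coefficients is at least
$1$ and at most $1+\frac2{3(X-1)}\le1+\frac1{2g}$.

Starting from $\dd$, pass at each step to a vector with the smallest value (for
$C$) or the largest value (for $\Cb$). We reach a primitive vector in at most
four steps, and $(1+\frac1{2g})^4\le1+\frac3g$ for $g\ge2$.
\end{proof}

\subsection{The two-sided bound}

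\begin{proof}[Proof of Theorem~\ref{thm2}]
Put $\ell(n):=n-1/n$. For $\dd$ of genus $g\ge1$ put
\[
\Delta(\dd):=\max\bigl\{\Cb(\dd)-\gamma_g,\ \gamma_g-C(\dd)\bigr\}.
\]
By Lemma~\ref{lemcompare}, $|C(\dd)-\gamma_g|\le\Delta(\dd)$. So it suffices to
prove that all primitive vectors satisfy
\begin{equation}\label{claim}
\Delta(\dd)\le K\,\ell(n)/g^2 .
\end{equation}
For $n=1$ both sides vanish. Fix $K\ge36$ so large that \eqref{claim} holds for
the finitely many primitive vectors with $n\ge2$ and $g<300$. We now argue by
induction on $X=X(\dd)$.

Let $\dd$ be primitive with $n\ge2$ and $g\ge300$, and let $d_1$ be a smallest
entry. The weights in \eqref{defP} add up to $1$, so Lemmas~\ref{lemrec}(a)
and~\ref{lemgamma} give
\begin{equation}\label{sub}
\Delta(\dd)\le(P\Delta)(\dd)+(\gamma_g-\gamma_{g-1})\le(P\Delta)(\dd)+\frac1{g^2}\,.
\end{equation}
Each of the $d_1-1$ cuts has weight $\frac2{3(X-1)}\le\frac1{3g-3}$. Since
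$n(d_1-1)\le3g-3$ by \eqref{gX}, the total weight $q$ of the cuts satisfies
\[
q\le 1/n .
\]
Set
\[
\eta_0:=\frac{K\,\ell(n-1)}{g^2},\qquad \eta_1:=\frac{K\,\ell(n+1)}{(g-1)^2}\,.
\]
As $\ell$ is increasing and $n\le3g-3$, we have $\eta_0\le\eta_1\le4K/g$.

The joins are primitive, so they have $\Delta\le\eta_0$ by induction. Also by
induction, all primitive vectors of genus $g-1$ and length at most $n+1$ have
$\Delta\le\eta_1$. This covers every cut except those with $\min\{a,b\}\le1$, of
which there are at most four. For these, Lemma~\ref{lemclean} gives
$\Delta\le\eta_1+\frac3{g-1}(\gamma_{g-1}+\eta_1)$. Substituting in \eqref{sub},
we get
\begin{equation}\label{step}
\Delta(\dd)\le(1-q)\,\eta_0+q\,\eta_1
+\frac{4\,(\gamma_{g-1}+\eta_1)}{(g-1)^2}+\frac1{g^2}\,.
\end{equation}
The sum of the first two terms does not decrease when $q$ is replaced by $1/n$.
Using $\frac{n+2}{n+1}\le\frac43$ and $\frac{g^2}{(g-1)^2}\le1+\frac3g$, we
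bound it by
\[
\frac{n-1}n\,\eta_0+\frac1n\,\eta_1
=\frac K{g^2}\Bigl(n-2+\frac{n+2}{n+1}\cdot\frac{g^2}{(g-1)^2}\Bigr)
\le\frac K{g^2}\Bigl(n-\frac23+\frac4g\Bigr).
\]
Since $\frac4{(g-1)^2}\le\frac5{g^2}$, $\gamma_{g-1}<\frac13$ and
$\eta_1\le4K/g$, the last two terms of \eqref{step} add up to at most
$(3+20K/g)/g^2$. As $g\ge300$, $K\ge36$ and $n\ge2$, we conclude that
\[
\Delta(\dd)\le\frac K{g^2}\Bigl(n-\frac23+\frac{24}g+\frac3K\Bigr)
\le\frac K{g^2}\Bigl(n-\frac12\Bigr)\le\frac{K\,\ell(n)}{g^2}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Lemma~\ref{lemrec}(b), deleting an entry $1$ from a vector of length at
least $2$ changes neither the genus nor the value of $C$. If $g=1$, then all
entries equal $1$ and $C(\dd)=\gamma_1=1/6$. If $g\ge2$, we may assume that
$\dd$ is primitive, so that $n\le3g-3$. Theorem~\ref{thm2} and
Lemma~\ref{lemgamma} then give
\[
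\Bigl|C(\dd)-\frac1\pi\Bigr|\le\frac{Kn}{g^2}+\sum_{h>g}\frac1{h^2}
\le\frac{3K+1}g\,.\qedhere
\]
\end{proof}

\begin{remark}
It follows from \eqref{ratio} that $\pi\gamma_g=1-\frac{17}{36g}+O(g^{-2})$.
Theorem~\ref{thm2} therefore gives
\[
C(\dd)=\frac1\pi\Bigl(1-\frac{17}{36\,g}\Bigr)+O\Bigl(\frac n{g^2}\Bigr)
\]
for all primitive $\dd$. This identifies the first correction in
Theorem~\ref{thm1} throughout the range $n=o(g)$.
\end{remark}

\section{Insertions of zeros}\label{seczeros}

\begin{proof}[Proof of Corollary~\ref{cor1}]
Let $g\ge2$, $k=p_0(\dd)$ and $Y=X(\dd)-p_1(\dd)$. Some entry of $\dd$ is at
least $2$, so $Y\ge2g-1+k$. The case $k=0$ is Theorem~\ref{thm1}, so let
$k\ge1$.

Delete all entries $1$ by Lemma~\ref{lemrec}(b), and then remove one zero by
Lemma~\ref{lemrec}(c). Each resulting vector has one zero fewer and at most one
entry $1$. Do this $k$ times, and delete any $1$ that remains at the end.

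Along any branch of this expansion, Lemma~\ref{lemrec}(c) is applied for the
$j$th time to a vector of genus $g$ with $k+1-j$ zeros. Write its $X$-value as
$Y_j+1$. Then $Y_1=Y-1$ and $Y_j-Y_{j+1}\in\{1,2\}$. Since this vector also has
an entry $\ge2$, we get
\begin{equation}\label{Yj}
\max\{Y-2j,\ 2g-1+k-j\}\le Y_j\le Y-j,\qquad 1\le j\le k .
\end{equation}
By \eqref{mass}, $C(\dd)$ is a convex combination of numbers
$\Pi\cdot C(\mathbf e)$, where $\mathbf e$ is primitive of genus $g$ and
\[
\Pi=\prod_{j=1}^k(1+x_j),\qquad x_j=\frac{2+j-k}{3Y_j}\,.
\]
The product in the corollary is the case $Y_j=Y-j$, which also satisfies
\eqref{Yj}. Put $u=k/\sqrt Y$. By Theorem~\ref{thm1}, it suffices to show that
\eqref{Yj} implies
\begin{equation}\label{gauss}
\Pi=e^{-u^2/6}+O(Y^{-1/2}).
\end{equation}

By \eqref{Yj} we have $-1/3\le x_j\le1/g$ for all $j$, and
$x_j\le(2+j-k)/(3Y)$ for $j\le k-2$. Since $k\le Y$, it follows that
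\begin{equation}\label{Pibound}
0<\Pi\le\exp\Bigl(\sum_jx_j\Bigr)=O\bigl(e^{-u^2/6}\bigr).
\end{equation}
If $k>Y/4$, then $u^2>Y/16$, and \eqref{gauss} follows from \eqref{Pibound}. If
$k\le Y/4$, then $Y_j\ge Y-2k\ge Y/2$, so
$\log(1+x_j)=\frac{2+j-k}{3Y}+O(k^2/Y^2)$. Summing over $j$ gives
\[
\log\Pi=-\frac{u^2}6+O\Bigl(\frac{u+u^3}{\sqrt Y}\Bigr).
\]
By \eqref{Pibound} and the inequality
$|e^\alpha-e^\beta|\le|\alpha-\beta|\max\{e^\alpha,e^\beta\}$, the difference
$\Pi-e^{-u^2/6}$ is $O\bigl((u+u^3)\,e^{-u^2/6}\,Y^{-1/2}\bigr)$. The function
$(u+u^3)\,e^{-u^2/6}$ is bounded, so \eqref{gauss} follows.
\end{proof}

\end{document}
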